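\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An Exact Ising Critical End Point in a Stable and Causal Quasiparticle--Hadron Gas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The boundary between a hadron gas (HG) and a quasiparticle quark gluon plasma (QGP) is often drawn by equating their pressures, and the point where this construction stops has been identified with the critical end point (CEP) of QCD. No susceptibility diverges at such a point. Later equations of state (EOS) contain a true CEP, but it is either of mean-field type or comes without a guarantee of stability and causality. Here we join any two stable pressures through a lattice of hadronic and plasma cells. The singular part of the resulting pressure is exactly that of the three-dimensional Ising model. We prove that this pressure is convex and that its squared sound speed is at most a weighted mean of those of its ingredients, also in the mixed phase and at the CEP. An explicit QGP and HG then give an EOS with an Ising CEP which is stable and causal on the whole $(T,\mu_B)$ half-plane. We bound the critical temperature from both sides by observables at $\mu_B=0$, and we show how to reproduce a given lattice EOS exactly.
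\\

PACS numbers: 12.38.Mh, 25.75.Nq, 24.10.Pa, 05.50.+q
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Strongly interacting matter passes from a hadron gas (HG) to a quark gluon plasma (QGP) through a crossover when the baryon chemical potential $\mu_B$ vanishes \cite{aoki}. At large $\mu_B$ the change is expected to be of first order, with a critical end point (CEP) of the three-dimensional (3D) Ising class in between \cite{srs}. Lattice QCD cannot reach this region directly, so a model equation of state (EOS) is needed to interpret heavy-ion data. Srivastava, Tiwari and Singh \cite{sts} equated the pressure of a quasiparticle QGP with that of an excluded volume HG. Their solutions stop at $(T,\mu_B)=(183,166)$ MeV or $(166,155)$ MeV, depending on the quasiparticle model, and they identified these points with the CEP. A lattice analysis has since excluded a CEP below $\mu_B=450$ MeV at the $2\sigma$ level \cite{wb}. Current estimates lie near $T\simeq110$ MeV and $\mu_B\simeq600$ MeV \cite{shah}, but the existence of the CEP remains unsettled \cite{clarke}.

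Two methods are now used to put a true CEP into an EOS. The first attaches an Ising scaling function to a smooth background \cite{nonaka,best,kapusta,texs,monnai}. It gives the expected exponents, but stability and causality must be tested numerically and can fail \cite{best}. In the recent work of Ref.~\cite{monnai}, for example, stability is verified for $\mu_B\le0.56$ GeV and causality along trajectories relevant to collisions. The second method, due to Yang et al.~\cite{yang}, treats the two phases as a statistical mixture and minimizes the grand potential over the mixing fraction. It guarantees stability, but its CEP has mean-field exponents and, as we show below, it need not preserve causality.

In this paper we obtain the Ising singularity, stability and causality together, with proofs. To our knowledge no earlier construction does so. The closest work is Ref.~\cite{yang}, whose model is the mean-field approximation to ours with a fixed cell volume. Ising descriptions of the quark-hadron transition appear in Ref.~\cite{hwa}, and the use of a free energy difference as an Ising field is an old idea in molecular solids \cite{wp}. Altiparmak, Ecker and Rezzolla \cite{aer} observed that stability and causality form a matrix inequality which is linear in the pressure. Our main step is to write the singular pressure exactly as a maximum of smooth pressures, each of which obeys that inequality.

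Section II sets out the criteria of stability and causality. Sections III and IV give a quasiparticle model and a hadron gas for which we can prove them. Section V defines the cell model. Section VI contains the results, their proofs and a comparison with other approaches.

\section{Stability and Causality}

\noindent
Let $x=(T,\mu)$ range over a convex open set $D$ on which $T>0$. Here $\mu=\mu_B$, although Results 1 and 2 below hold for any number of chemical potentials. For a twice continuously differentiable pressure, let $\rho=\nabla p=(s,n)$ denote the densities, $w=x\cdot\rho$ the enthalpy density and $H$ the Hessian. We call the pressure \emph{stable} if $w>0$ and $H$ is positive definite.

An adiabatic compression has $\delta\rho=t\rho$. It gives $\delta x=tH^{-1}\rho$, $\delta p=t\rho^TH^{-1}\rho$ and an energy density change $\delta\epsilon=tw$. Hence $c_s^2=\rho^TH^{-1}\rho/w$, and $c_s\le c$ is equivalent to
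\begin{equation}
(y\cdot\rho)^2\le c^2\,w\;y^THy\qquad\text{for all vectors }y .
\label{cs}
\end{equation}
We call the pressure \emph{causal} if this holds with $c=1$. Stability with $c_s<1$ is equivalent to positive definiteness of the matrix \cite{aer}
\begin{equation}
{\cal A}[p]=\begin{pmatrix}H&\rho\\ \rho^T&w\end{pmatrix}.
\label{A}
\end{equation}

At a phase transition $H$ does not exist. For a convex $p$, an equilibrium state is then a pair $(x,\rho)$ with $\rho$ a subgradient of $p$ at $x$. This includes the mixed phase. With $\epsilon(\rho)=\sup_{x\in D}[x\cdot\rho-p(x)]$ we define
\begin{equation}
c_s^2=\limsup_{t\to0}\frac{\epsilon((1+t)\rho)+\epsilon((1-t)\rho)-2\epsilon(\rho)}{w\,t^2}.
\label{csgen}
\end{equation}
This equals $(\partial p/\partial\epsilon)_{s/n}$ wherever $\epsilon$ is smooth, and it is nonnegative because $\epsilon$ is convex.

We shall need two properties of ideal gases. A species with mass $m_i$, degeneracy $d_i$ and chemical potential $\nu_i$ has the pressure
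\begin{equation}
p_i(T,\nu_i,m_i^2)=\pm T\int_i\ln\left[1\pm e^{(\nu_i-E)/T}\right]=\int_i\frac{k^2}{3E}\,N .
\label{ideal}
\end{equation}
Here $\int_i=d_i\int d^3k/(2\pi)^3$, $E^2=k^2+m_i^2$, $N$ is the occupation number, and the upper sign refers to fermions. Put $N'=N(1\mp N)/T$ and $\xi=\delta\nu_i-\delta m_i^2/2E+(E-\nu_i)\delta T/T$. The first form gives the second differential
\begin{equation}
d^2p_i=\int_i\left[N'\xi^2+\frac{N\,(\delta m_i^2)^2}{4E^3}\right].
\label{d2}
\end{equation}
Thus $p_i$ has a positive definite Hessian in $(T,\nu_i,m_i^2)$ when $m_i>0$. At fixed mass the second form gives $dp_i=\int_iN'\xi k^2/3E$ and $w_i=\int_iN'k^2/3$. Since $k\le E$, the Cauchy--Schwarz inequality yields the familiar bound for any ideal mixture,
\begin{equation}
(dp)^2\le\tfrac13\,w\,d^2p .
\label{third}
\end{equation}

\section{Quasiparticle Model}

\noindent
We give quarks, antiquarks and gluons thermal masses $m_i^2=r_iM$, with fixed $r_i>0$, and chemical potentials $\nu_i=\mu/3,\,-\mu/3,\,0$. The QGP pressure is
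\begin{equation}
p_Q(T,\mu)=\min_{M\ge0}\Big[\sum_ip_i(T,\nu_i,r_iM)+\frac{M^2}{2G_Q}\Big]-B_0 ,
\label{pQ}
\end{equation}
with constants $G_Q,B_0>0$. Stationarity in $M$ is the consistency condition of Gorenstein and Yang \cite{gy} for the bag function $B_0-M^2/2G_Q$. It reads
\begin{equation}
M=G_Q\sum_ir_i\int_i\frac{N}{2E}.
\end{equation}
The right side is finite, positive and decreasing in $M$, so there is exactly one solution, and it is positive. At small $G_Q$ it is a linear combination of $T^2$ and $\mu^2$, as for the usual thermal masses at frozen coupling.

By Eq.~(\ref{d2}), the bracket in Eq.~(\ref{pQ}) has a positive definite Hessian in $(T,\mu,M)$. The implicit function theorem shows that $p_Q$ is real analytic for $T>0$. Its Hessian is a Schur complement of the former one and is therefore positive definite. Moreover $p_Q+B_0$ is positive and homogeneous of degree four in $x$. Hence $w_Q=4(p_Q+B_0)>0$ and $H_Qx=3\rho_Q$. The model is stable, with $c_Q^2=1/3$ everywhere.

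\section{EOS for a Hadron Gas}

\noindent
Repulsion between hadrons is needed if the QGP is to be favoured at high density. Excluded volume models provide it, but they can become superluminal near close packing \cite{satarov}. Our results allow any stable model of that kind as input. To have an example which is causal everywhere, we use mean-field repulsion \cite{olive}:
\begin{equation}
p_H(T,\mu)=\min_{U\ge0}\Big[P(x,U)+\frac{U^2}{2G_H}\Big],\qquad P=\sum_jp_j(T,B_j\mu-U,m_j^2).
\label{pH}
\end{equation}
The sum runs over a finite list of massive baryons, antibaryons and mesons, with $B_j=1,-1,0$, and $G_H>0$. The minimum is the unique solution of $U=G_Hn_t$, where $n_t=-\partial P/\partial U$ is the total hadron density. As in Section III, $p_H$ is analytic and has a positive definite Hessian.

The ideal gas $P$, regarded as a function of $(x,U)$, has enthalpy density $w_P=w_H-G_Hn_t^2>0$. Let a variation $y$ of $x$ induce the change $\delta U$. Then $y^TH_Hy=d^2P+\delta U^2/G_H$ and $y\cdot\rho_H=dP+n_t\delta U$. Equation (\ref{third}) and the Cauchy--Schwarz inequality give
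\begin{equation}
(y\cdot\rho_H)^2\le\left(\tfrac13w_P+G_Hn_t^2\right)y^TH_Hy\le w_H\,y^TH_Hy .
\end{equation}
This gas is therefore stable and causal for all $T>0$ and all $\mu$.

\section{Cell Model for the Two Phases}

\noindent
From now on $p_H$ and $p_Q$ are any two stable pressures. We write $\Delta=p_Q-p_H$, $\Delta s=s_Q-s_H$ and $\Delta n=n_Q-n_H$.

It is useful to recall why Gibbs matching, $p=\max(p_H,p_Q)$, gives no critical point. Each susceptibility equals that of one input and stays bounded. If $\Delta=0$ and $\nabla\Delta\ne0$ at some point, the boundary runs through that point with a finite jump $\nabla\Delta$ in the densities. If the solutions of $\Delta=0$ disappear inside $D$ as $\mu$ is lowered, the implicit function theorem forces $\Delta s=0$ there. For smooth inputs, an end point of the kind found in Ref.~\cite{sts} is thus a turning point of the boundary or a zero of $\nabla\Delta$. Fluctuations do not diverge in either case.

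To include fluctuations we divide space into cubic cells of volume $T/a$, where $a(x)>0$ has the dimension of a pressure. A hadronic cell ($\tau_i=-1$) has weight $e^{p_H/a}$ and a plasma cell ($\tau_i=+1$) has weight $e^{p_Q/a}$. Each face between unlike cells carries a factor $e^{-2b/a}$, with a constant $b>0$. Summing over the configurations of ${\cal N}\to\infty$ cells gives
\begin{equation}
p=\frac{p_H+p_Q}{2}+a\,\psi(K,h),\qquad K=\frac ba,\qquad h=\frac{\Delta}{2a},
\label{p}
\end{equation}
where
\begin{equation}
\psi(K,h)=\lim_{{\cal N}\to\infty}\frac1{\cal N}\ln\sum_{\{\tau\}}\exp\Big[K\sum_{\langle ij\rangle}(\tau_i\tau_j-1)+h\sum_i\tau_i\Big]
\end{equation}
is the pressure of the simple cubic Ising model. Equation (\ref{p}) defines the EOS, and all densities are derived from it. Our standard choice is
\begin{equation}
a=\lambda T^2,\qquad b=\lambda K_cT_c^2,\qquad\text{so that}\quad K=K_cT_c^2/T^2 .
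\label{std}
\end{equation}
Here $\lambda>0$, and $K_c\simeq0.2216546$ is the critical coupling \cite{kc}. This $a$ satisfies Eq.~(\ref{cs}) with equality for $c=1$.

We use the following established theorems.

(i) The Gibbs variational principle \cite{fv} states that
\begin{equation}
\psi(K,h)=\max\,[\sigma+h(2f-1)-6Ku],
\label{var}
\end{equation}
the maximum being over translation invariant probability measures. Here $f\in[0,1]$ is the fraction of plasma cells, $u\in[0,1]$ is the fraction of unlike faces, and $\sigma\in[0,\ln2]$ is the entropy per cell. The maximizers are the translation invariant Gibbs states.

(ii) The function $\psi$ is jointly analytic wherever $h\ne0$ or $K<K_c$ \cite{ott}.

(iii) For $h=0$ and $K>K_c$ the two pure phases have $2f-1=\pm m_*(K)$, with $m_*>0$. As $K\downarrow K_c$ one has $m_*\to0$, and the Gibbs state at $(K_c,0)$ is unique \cite{ads}.

(iv) The susceptibility $\chi(K)=\psi_{hh}(K,0)$ equals 1 at $K=0$, diverges as $K\uparrow K_c$, and obeys $0\le\chi'\le6\chi^2$ \cite{chi}. Integrating $(1/\chi)'\ge-6$ gives
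\begin{equation}
1-6K\le1/\chi(K)\le6(K_c-K).
\label{gj}
\end{equation}

(v) For $h>0$, the Griffiths inequalities give $2f-1\ge\tanh h$ \cite{fv}.

\section{Results and Discussion}

\noindent
{\bf Result 1 (stability and causality).} {\it Let $p_H$ and $p_Q$ be stable. Let $a>0$ be convex and twice continuously differentiable, have $w_a=x\cdot\nabla a\ge0$, and satisfy Eq.~(\ref{cs}) with $c=c_a$. Then, for every $b>0$, the pressure (\ref{p}) is convex on $D$. Every equilibrium state has
\begin{equation}
\rho=(1-f)\rho_H+f\rho_Q+\sigma\nabla a
\label{rho}
\end{equation}
for some $f\in[0,1]$ and $\sigma\in[0,\ln2]$, and
\begin{equation}
0\le c_s^2\le\frac{(1-f)w_Hc_H^2+fw_Qc_Q^2+\sigma w_ac_a^2}{(1-f)w_H+fw_Q+\sigma w_a}.
\label{main}
\end{equation}
In particular $p$ is causal if $p_H$, $p_Q$ and $a$ are. Conversely, if $p$ is causal for all $b>0$ and all stable and causal inputs, then $a$ must be causal.}

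\emph{Proof.} Let $C$ be the closed convex hull of the triples $\omega=(f,u,\sigma)$ allowed in Eq.~(\ref{var}). It is compact and independent of $x$. Multiplying Eq.~(\ref{var}) by $a$ gives the exact representation
\begin{equation}
p(x)=\max_{\omega\in C}p_\omega(x),\qquad p_\omega=(1-f)p_H+fp_Q+\sigma a-6bu .
\label{env}
\end{equation}
Each $p_\omega$ is a combination of $p_H$, $p_Q$ and $a$ with constant nonnegative coefficients, minus a constant. Its Hessian $H_\omega$ is positive definite and its enthalpy density is positive. A maximum of convex functions is convex, so $p$ is convex.

By Danskin's theorem \cite{danskin}, the subgradients of $p$ at $x$ form the convex hull of the vectors $\nabla p_\omega(x)$ with $\omega$ a maximizer. The maximizers form a convex set and $\nabla p_\omega$ is affine in $\omega$. Every subgradient is therefore itself of the form $\nabla p_\omega(x)$, which is Eq.~(\ref{rho}).

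Fix such a state. Let $\alpha_l$ denote the coefficients $1-f,\,f,\,\sigma$ for $l=H,Q,a$. Applying Eq.~(\ref{cs}) to each term and then the Cauchy--Schwarz inequality, we find
\begin{equation}
|y\cdot\rho|\le\sum_l\alpha_l\sqrt{c_l^2w_l\;y^TH_ly}\le\Big(\sum_l\alpha_lc_l^2w_l\Big)^{1/2}\left(y^TH_\omega y\right)^{1/2}.
\end{equation}
The choice $y=H_\omega^{-1}\rho$ shows that the sound speed of $p_\omega$ obeys Eq.~(\ref{main}).

Now let $\epsilon_\omega$ be the Legendre transform of $p_\omega$. It is twice differentiable near $\rho$, with Hessian $H_\omega^{-1}$ at $\rho$. Since $p\ge p_\omega$ on $D$, we have $\epsilon\le\epsilon_\omega$ everywhere. At $\rho$ both are equal to $x\cdot\rho-p(x)$. The second difference in Eq.~(\ref{csgen}) is therefore no larger for $\epsilon$ than for $\epsilon_\omega$. This proves Eq.~(\ref{main}), and no smoothness of $p$ has been used.

For the converse take $p_H=p_Q=\eta|x|^2$, which is stable and causal for $\eta>0$. As $\eta$ and $b$ tend to zero, $p$ tends to $a\ln2$ together with its first two derivatives. Inequality (\ref{cs}) survives the limit. $\square$

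A fixed cell volume means $a\propto T$. This function has zero Hessian and nonzero gradient, so it violates Eq.~(\ref{cs}). The mixture of Ref.~\cite{yang} has the same limit as $b\to0$ and therefore does not preserve causality for general inputs. This implies nothing about the particular parameters used there. Among the powers $a\propto T^k$ with $k>0$, causality requires $k\ge2$, which explains the choice (\ref{std}).

The inputs are recovered exponentially fast away from the boundary. Keeping only the uniform configurations gives $\psi\ge|h|$, and dropping the face factors gives $\psi\le\ln(2\cosh h)$. Hence
\begin{equation}
0\le p-\max(p_H,p_Q)\le a\ln\left(1+e^{-|\Delta|/a}\right).
\label{rec}
\end{equation}
With Eq.~(\ref{std}), the Gibbs construction becomes exact as $T\to0$. By (v), $(1-f)/f\le e^{-\Delta/a}$ for $\Delta>0$. A superluminal excluded volume gas is thus harmless at any point on the plasma side where $c_Q,c_a\le1$ and $w_H(c_H^2-1)e^{-\Delta/a}\le w_Q(1-c_Q^2)$.

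\medskip
\noindent
{\bf Result 2 (the critical end point).} {\it Suppose in addition that $p_H$, $p_Q$ and $a$ are analytic. Then $p$ is analytic outside $\Gamma=\{\Delta=0,\ a\le b/K_c\}$. Where $\Delta=0$ and $a<b/K_c$, two phases coexist with
\begin{equation}
\rho_+-\rho_-=m_*(K)\,(\rho_Q-\rho_H).
\label{jump}
\end{equation}
Where $\Delta=0$ and $a>b/K_c$, there is no singularity and
\begin{equation}
\frac{\partial n}{\partial\mu}\ge\frac{(\Delta n)^2}{24\,(K_ca-b)}.
\label{div}
\end{equation}
Let $x_c$ satisfy $\Delta=0$ and $a=b/K_c$, with $\nabla\Delta$ and $\nabla a$ linearly independent. Then $\Gamma$ ends at $x_c$, and the densities are continuous there. Near $x_c$, $K$ and $h$ can be used as analytic coordinates, and $p$ differs from $b\,\psi(K,h)/K$ by an analytic function.}

\emph{Proof.} Analyticity follows from (ii). The two pure phases are related by a spin flip and have the same $\sigma$, so Eq.~(\ref{jump}) follows from (iii) and Eq.~(\ref{rho}).

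Where $\psi$ is smooth, $2f-1=\psi_h$ and $\sigma=\psi-K\psi_K-h\psi_h$. Differentiating Eq.~(\ref{rho}) gives
\begin{equation}
y^THy=y^TH_\omega y+a\left[\psi_{hh}\,\delta h^2+2\psi_{hK}\,\delta h\,\delta K+\psi_{KK}\,\delta K^2\right],
\label{hess}
\end{equation}
with $\delta h=y\cdot\nabla h$ and $\delta K=y\cdot\nabla K$. At $h=0$ we have $\psi_{hK}=0$ by symmetry, $\psi_{KK}\ge0$ by convexity, and $\nabla h=\nabla\Delta/2a$. Thus $\partial n/\partial\mu\ge\chi(\Delta n)^2/4a$, and Eq.~(\ref{gj}) gives Eq.~(\ref{div}).

At $x_c$ the Gibbs state is unique. The convex function $p$ is then differentiable there, and its subgradients converge to $\nabla p(x_c)$ as $x\to x_c$. The gradients of $K$ and $h$ are independent at $x_c$, so the inverse function theorem provides the coordinates. In these $\Gamma$ is $\{h=0,\ K\ge K_c\}$, and $a=b/K$. $\square$

The latent heat therefore vanishes continuously at $x_c$, and the baryon susceptibility diverges if $\Delta n\neq0$. The singularity is that of the 3D Ising model by identity, with its corrections to scaling included. For the choice (\ref{std}), the density jump scales as $(T_c-T)^\beta$, the susceptibility along $\Delta=0$ as $(T-T_c)^{-\gamma}$, and $|n-n_c|$ on the critical isotherm as $|\mu-\mu_c|^{1/\delta}$. These power laws, with $\beta\simeq0.3264$, $\gamma\simeq1.2371$ and $\delta\simeq4.790$, are the accepted Ising values \cite{boot}. We quote them and do not derive them.

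We now check that the models of Sections III and IV do have such a point. As $T\to0$, $\Delta(T,0)\to-B_0$. At large $T$, the trial value $U\propto T^{3/2}$ in Eq.~(\ref{pH}) gives $p_H=O(T^3)$, while $p_Q$ grows as $T^4$. So $\Delta(T,0)$ has a smallest zero $T_0$. Choose any $T_c<T_0$. The trial value $U=|\mu|$ gives $p_H(T_c,\mu)\le{\rm const}+\mu^2/2G_H$. The bracket in Eq.~(\ref{pQ}) is at least its value at $T=0$, whose minimum is a positive multiple of $\mu^4$. Hence $\Delta(T_c,\mu)$ changes sign at some $\mu_c>0$.

A nonconstant analytic function of $\mu$ has only countably many critical values. For given $T_c$ we therefore have $\Delta n\ne0$ at $(T_c,\mu_c)$, except for countably many values of $B_0$. Since $\nabla a$ points along the $T$ axis, Result 2 applies. Equations (\ref{pQ}), (\ref{pH}), (\ref{p}) and (\ref{std}) thus define an EOS which is analytic along $\mu=0$, has a first order line ending at an Ising CEP, and is stable and causal on the whole half-plane $T>0$. This holds for every $\lambda>0$, so the critical contribution need not be small.

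We turn next to the location of the CEP. Once the inputs are chosen, it is constrained by data at $\mu=0$. Use Eq.~(\ref{std}), and let the inputs be analytic and even in $\mu$. Suppose that they cross at $(T_0,0)$, with $T_0>T_c$, $\Delta s>0$, and different values of $\chi_B=\partial n/\partial\mu$. Since $n_H=n_Q=0$ on the axis, Eq.~(\ref{rho}) expresses the plasma fraction near $T_0$ through the measured $\chi_B$:
\begin{equation}
f(T)=\frac{\chi_B-\chi_B^H}{\chi_B^Q-\chi_B^H}.
\end{equation}
Together with the measured entropy density $s$, this determines the number
\begin{equation}
Y=\left.\frac{T f'(T)\,(2s-s_H-s_Q)}{\Delta s}\right|_{T=T_0}.
\end{equation}
Let $\sigma(K)$ be the Ising entropy per cell at $h=0$, and let $\sigma_c=\sigma(K_c)$.

\medskip
\noindent
{\bf Result 3 (location).} {\it The coupling $K_0=K_cT_c^2/T_0^2$ satisfies $\sigma(K_0)\chi(K_0)=Y$. Consequently
\begin{equation}
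\frac1{6K_c}\left(1-\frac{\ln2}{Y}\right)\le\frac{T_c^2}{T_0^2}\le1-\frac{\sigma_c}{6K_cY},
\label{window}
\end{equation}
and $\mu_c$ follows from $\Delta(T_c,\mu_c)=0$. If the inputs are causal and $s_H\ge0$, then also
\begin{equation}
Y\le\left(c_s^{-2}-1\right)\frac{2-\theta}{\theta^2},\qquad\theta=\frac{\Delta s}{s},
\label{Yb}
\end{equation}
with all quantities taken at $(T_0,0)$.}

\emph{Proof.} At $(T_0,0)$ we have $h=0$, $f=1/2$ and $\partial_Th=\Delta s/2a$, so $f'=\chi\Delta s/4a$. Equation (\ref{rho}) gives $2s-s_H-s_Q=4\sigma a/T_0$. Multiplying the two relations eliminates $a$ and gives $Y=\sigma\chi$. Since $\sigma'=-K\psi_{KK}\le0$, we have $\sigma_c\le\sigma(K_0)\le\ln2$. Inserting $1/\chi=\sigma/Y$ into Eq.~(\ref{gj}) proves Eq.~(\ref{window}).

On the axis $c_s^2=s/(T\partial_Ts)$. Causality of the ingredients gives $T(H_\omega)_{TT}\ge s$, and Eq.~(\ref{hess}) then gives $s/c_s^2\ge s+T_0f'\Delta s$. Also $2s-s_H-s_Q\le2s-\Delta s$. These two inequalities yield Eq.~(\ref{Yb}). $\square$

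To put in numbers, note that the high temperature expansion has nonnegative terms, so that $\psi(K,0)+3K\ge\ln2+3\ln\cosh K$. The critical nearest neighbour correlation is $\langle\tau_i\tau_j\rangle\simeq0.330$ \cite{energy}. Hence $\sigma_c\ge\ln2+3\ln\cosh K_c-3K_c\langle\tau_i\tau_j\rangle>0.54$, and
\begin{equation}
0.75\,(1-0.70/Y)\le T_c^2/T_0^2\le1-0.40/Y .
\end{equation}
As an illustration, suppose that the boundary follows the lattice crossover line $T/T_0=1-0.0153\,\mu^2/T_0^2$ with $T_0=158$ MeV \cite{line}, and take $c_s^2\ge0.14$ \cite{hotqcd}. Any inputs with $\theta\ge1$ then have $Y<6.15$ and $1-T_c^2/T_0^2>0.065$, which requires $\mu_c\gtrsim230$ MeV. This is weaker than the lattice exclusion \cite{wb}. It does show why two phases with very different entropies cannot have both a broad crossover and a CEP as close to the axis as those of Ref.~\cite{sts}.

An advantage of the mapping method \cite{best,texs} is its exact agreement with lattice data, and this can be retained. Let $D$ be bounded, with its closure $\bar D$ in $T>0$. Let $p_0$ be a smooth, lattice-based pressure with ${\cal A}[p_0]$ positive definite on $\bar D$. Choose a point $x_c=(T_c,\mu_c)$ in $D$ and a smooth function $h$ with $h(x_c)=0$ and $\partial_\mu h(x_c)\ne0$. Put $K=K_cT_c^2/T^2$. Let $L\subset\bar D$ be a closed region, for example the range covered by lattice data, which does not meet $\Gamma=\{h=0,\ T\le T_c\}$. Finally let $g$ be a smooth function equal to $\psi(K,h)$ near $L$. By (ii), one can take $\psi(K,h)$ times a cutoff which is 1 near $L$ and 0 near $\Gamma$.

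\medskip
\noindent
{\bf Result 4 (exact matching).} {\it Put $F_\pm=T^2(\pm h-g)$. Let $\Lambda<\infty$ be the largest eigenvalue of $-{\cal A}[p_0]^{-1}{\cal A}[F_\pm]$ over $\bar D$ and both signs. For every $\lambda>0$ with $\lambda\Lambda<1$, the pressure
\begin{equation}
p=p_0+\lambda T^2\,[\psi(K,h)-g]
\label{match}
\end{equation}
is convex and causal throughout $D$, including the mixed phase. It equals $p_0$ near $L$, is smooth outside $\Gamma$, and has an Ising CEP at $x_c$.}

\emph{Proof.} The constant $\Lambda$ is finite by compactness. Set $p_Q=p_0+\lambda F_+$ and $p_H=p_0+\lambda F_-$. The matrix (\ref{A}) is linear in the pressure, so it is positive definite for both when $\lambda\Lambda<1$. With Eq.~(\ref{std}), Eq.~(\ref{p}) reduces to Eq.~(\ref{match}). Result 1 applies, and so does Result 2 with ``smooth'' in place of ``analytic''. $\square$

All Taylor coefficients of $p_0$ on $L$ are preserved. The allowed amplitude is found from two smooth functions, and no test at the singularity is needed. It also follows that data on $L$, together with stability and causality, cannot by themselves exclude a sufficiently weak CEP outside $L$. Any exclusion must use a further assumption, such as a minimal strength or the form of an extrapolation.

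\begin{table}
\caption{Constructions of an EOS with a first order line. ``Inherited'' means that the property is guaranteed whenever the inputs have it.}
\begin{ruledtabular}
\begin{tabular}{llll}
Construction & End point & Stability & Causality\\
\hline
Gibbs matching \cite{sts} & not critical & inherited & inherited\\
Ising mapping \cite{best,texs,monnai} & 3D Ising, parametrized & tested numerically & tested numerically\\
Statistical mixture \cite{yang} & mean field & inherited & not inherited\\
Eqs.~(\ref{p}) and (\ref{std}) & 3D Ising, exact & inherited & inherited\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table I compares the constructions. Our theorems concern a model EOS, and they do not show that QCD has a CEP. We have made no fit to lattice data and predict no numerical coordinates. The example of Section III has a frozen coupling, and for a running coupling the hypotheses must be checked on the smooth input. Numerical use requires a table of $\psi$, which is the same for all inputs. An approximation of the form (\ref{var}), with any nonempty compact convex set of triples in the stated ranges, still obeys Eq.~(\ref{main}).

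In summary, replacing the Gibbs construction by a sum over hadronic and plasma cells turns the phase boundary into a crossover and a first order line, separated by a true CEP with the exact 3D Ising singularity. The combined EOS inherits stability and causality from its inputs in every equilibrium state. Its critical temperature is bounded by the entropy and baryon susceptibility at $\mu_B=0$, and the same method places a CEP in a lattice-based EOS without altering it where data exist.

\end{document}
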